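\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Calabi-Yau Threefolds over the Siegel Space]{Calabi-Yau Threefolds Realizing the Canonical Variation of Hodge Structures over the Siegel Space of Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sJ}{{\mathcal J}}
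\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Sym}{{\rm Sym}}
\begin{document}

\begin{abstract}
We solve the Calabi-Yau realization problem of B. Gross for the Siegel space of degree three, in the class of threefolds with canonical singularities. We write down a six dimensional family of Calabi-Yau threefolds whose third intersection cohomology is the canonical variation of Hodge structures of type $(1,6,6,1)$. The family satisfies a global Torelli theorem, and its base is a Zariski open subset of the moduli space of $(1,1,2)$-polarized abelian threefolds. Each member has a projective minimal model with exactly three nodes and simply connected smooth locus.
\end{abstract}
\maketitle

\section{Introduction}

Polarized K3 surfaces are classified by their periods, and the periods fill up a locally symmetric variety. One would like to know which Calabi-Yau varieties of higher dimension behave in the same way. B. Gross \cite{G} attached to each irreducible tube domain a canonical polarized variation of Hodge structures (PVHS) of Calabi-Yau type, and asked for its geometric realization. M. Sheng and K. Zuo \cite{SZ} extended the construction to all irreducible bounded symmetric domains and found obstructions to a realization, the characteristic subvarieties. R. Friedman and R. Laza \cite{FL} showed that essentially all Hermitian PVHS of Calabi-Yau type derive from these.

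For threefolds, the problem of Gross concerns the four irreducible tube domains of rank three. They belong to the groups
$$
Sp(6,\R),\quad SU(3,3),\quad SO^*(12),\quad E_{7(-25)},
$$
and the Hodge numbers are $(1,h,h,1)$ with $h=6,9,15,27$. The first PVHS is the primitive third cohomology of abelian threefolds. The Kummer construction does not turn these into Calabi-Yau threefolds, because $-1$ changes the sign of the holomorphic 3-form. See \cite{Zh} for realizations by abelian varieties in other cases.

To our knowledge, none of the four has been realized by Calabi-Yau threefolds, smooth or singular. The known Calabi-Yau families over Shimura varieties involve only balls, domains of type IV and their products (cf. \cite{B}, \cite{V}, \cite{Ro}, \cite{GG} and, recently, \cite{HSYZ}). The closest earlier result is due to Gerkmann, Sheng, van Straten and Zuo \cite{GSSZ}. They realize the first PVHS by double octics over the five dimensional hyperelliptic locus, and they prove that this locus does not extend to a Siegel modular variety inside the moduli space of eight planes in $\P^3$.

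\begin{definition}
In this paper a \emph{Calabi-Yau threefold} is a normal complex projective threefold $X$ with canonical singularities such that
$$
\omega_X\simeq\sO_X,\qquad H^1(X,\sO_X)=H^2(X,\sO_X)=0.
$$
Its Hodge structure is the intersection cohomology $IH^3(X,\Q)$.
\end{definition}

Our threefolds have simple equations. Take complex numbers $a_i,b_i$ with $\sum a_i=\sum b_i=0$, and complete the square:
$$
F=\prod_{i=1}^{6}(u-a_is-b_i)=A^2-R.
$$
Here $A$ is a monic cubic in $u$, and $R$ has degree at most two in $u$. The coefficient $\gamma(s)$ of $u^2$ in $R$ has degree at most four. Impose the one condition that it has degree three, and consider
\begin{equation}\label{affine}
y^2=\gamma(s)\,x\,(x^2+2Ax+F).
\end{equation}
Our main result (Theorem \ref{main}) says that the general threefold (\ref{affine}) has a Calabi-Yau compactification $X$ with
$$
IH^3(X,\Q)\simeq H^3_{\rm prim}(P,\Q),
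$$
where $P$ is a general abelian threefold with a polarization of type $(1,1,2)$. The isomorphism holds in families. Thus the canonical PVHS is realized over a dense open subset of a Siegel modular variety. Moreover the integral Hodge structure determines the threefold (Theorem \ref{torelli}).

The result has two limitations. First, $X$ is singular. It has a crepant projective model with three nodes, and hence a smooth simply connected Moishezon model with trivial canonical bundle. But the very general $X$ is not birational to a smooth projective Calabi-Yau threefold (Theorem \ref{minimal}). Second, we do not treat the other three domains.

The idea is the following. The variety $P$ is the Prym variety of a double cover of an elliptic curve $E$. Therefore $H^3(P)$ is carried by a double cover $Z$ of $\Sym^3E$, as in the construction of \cite{GSSZ} with $\P^1$ replaced by $E$. The threefold $Z$ has Kodaira dimension one, and it is fibered over $\Pic^3(E)$ in double planes branched along six lines. The periods of these K3 surfaces factor through a line in $\P^4$. A second model of the same K3 surfaces, taken from \cite{CMS}, descends to that line, and a suitable twist of it has trivial canonical bundle. The construction of Calabi-Yau threefolds from curves in moduli spaces of K3 surfaces is a known method (cf. \cite{DHNT}).

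Section 2 studies $Z$. Section 3 defines $X$ and proves the main result. Section 4 describes the minimal model, and Section 5 proves the Torelli theorem.

\section{The Canonical PVHS over the Siegel Space}

Let $D$ be the Siegel space of degree three. Let $N$ be a symplectic lattice of type $(1,1,2)$, and put
$$
\Gamma=Sp(N),\qquad \sA=\Gamma\backslash D.
$$
For a polarized abelian threefold $P$ one has the Lefschetz decomposition
\begin{equation}\label{lefschetz}
H^3(P,\Q)=H^3_{\rm prim}(P,\Q)\oplus H^1(P,\Q)(-1),
\end{equation}
with summands of dimension 14 and 6. The first summand is the third fundamental representation of $Sp(6)$, and it defines the canonical PVHS over $D$ (cf. \cite{SZ} \S4.3). A very general $P$ has Mumford-Tate group $GSp(6)$, and then the two summands are irreducible Hodge structures.

Consider triples $\tau=(E,B,M)$, where $E$ is a smooth curve of genus one, $B=p_1+\cdots+p_6$ is a reduced divisor, and $M$ is a line bundle with $M^2\simeq\sO_E(B)$. A triple defines a double cover $C\to E$ branched along $B$. Its Prym variety $P$ has dimension three and a polarization of type $(1,1,2)$.

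\begin{theorem}[Ikeda \cite{I}, Theorem 1.2]\label{ikeda}
The map $\tau\mapsto P$ from the moduli space of triples to $\sA$ is injective.
\end{theorem}

Both spaces have dimension six, so the map is birational. This was first shown in \cite{MN}. We fix a smooth dense Zariski open subset $U\subset\sA$ which parametrizes triples, and we shrink it freely in what follows.

We may assume that the covers $C\to E$ form a family over $U$. Indeed, the general pair $(E,B)$ has no automorphisms. The obstruction to a universal $M$ is a Brauer class, which is killed by 2 since $M^2\simeq\sO(B)$, and by 3 since $h^0(M)=3$. Let $\sP\to U$ be the resulting family of Prym varieties. We denote by $\V$ the PVHS formed by the spaces $H^3_{\rm prim}(P,\Q)$, and call it the canonical PVHS over $U$.

We shall apply the following lemma to two different fibrations.

\begin{lemma}\label{fibration}
Let $f:Y\to J$ be a flat projective morphism to a smooth projective curve. Suppose that all fibers are K3 surfaces with at most rational double points. Let $j:J^\circ\to J$ be a small enough dense Zariski open subset.
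\begin{itemize}
\item[(a)] The Hodge structure $H^k(J,j_*j^*R^2f_*\Q)$ is a subquotient of $IH^{k+2}(Y,\Q)$, and the two are equal for $k=1$. This is compatible with automorphisms of the fibration.
\item[(b)] Near every point of $J$, the Hodge norm of a local generator of $f_*\omega_{Y/J}$ is bounded above and bounded away from zero.
\end{itemize}
\end{lemma}

\begin{proof}
The threefold $Y$ has compound Du Val singularities, so it is a rational homology manifold outside a finite set. We place $IC_Y$ in degrees $0,1,2$. Its cohomology sheaf in degree 0 is $\Q$, and the other two have finite support. Each fiber has $H^1=H^3=0$. Hence $R^1f_*IC_Y$ has finite support and $R^3f_*IC_Y=0$. By the decomposition theorem (\cite{BBD}, \cite{Sa}), the Leray spectral sequence degenerates, and $R^2f_*IC_Y$ is the direct sum of $j_*j^*R^2f_*\Q$ and a sheaf with finite support. This proves (a).

Over a small disc, $f$ admits a simultaneous minimal resolution after a finite base change (cf. \cite{Ar}). The generator pulls back to a nowhere vanishing relative 2-form on a smooth proper family. Its norm is therefore continuous and positive, which proves (b).
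\end{proof}

For a double cover, the superscripts $+$ and $-$ will denote the eigenspaces of the covering involution.

Fix $\tau\in U$. Let $J=\Pic^3(E)$, with the point $m=[M]$ as origin, and let $\iota$ be the involution $L\mapsto M^2\otimes L^{-1}$ of $J$. The group $(\Z/2)^3\rtimes S_3$ acts on $C^3$ with quotient $\Sym^3E$. Let $Z$ be the quotient of $C^3$ by the subgroup $(\Z/2)^2\rtimes S_3$ of elements with an even number of sign changes. It is a double cover of $\Sym^3E$, branched along the six surfaces $p_i+\Sym^2E$. Composing with the Abel map, we obtain
$$
g:Z\longrightarrow J.
$$
The fiber over $L$ is the double cover of the plane $|L|$ branched along six distinct lines. They are dual to the points $p_i$ of the plane cubic $E\subset|L|^*$. No four of them are concurrent, and three are concurrent only if $L\simeq\sO(p_i+p_j+p_k)$. So Lemma \ref{fibration} applies to $g$. We put
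$$
\T_Z=(j^*R^2g_*\Q)^-.
$$
This PVHS has rank six. Its local monodromy is trivial away from the points $p_i+p_j+p_k$ of $J$.

\begin{proposition}\label{Z}
We have $g_*\omega_{Z/J}\simeq\sO_J(m)$ and
$$
H^1(J,j_*\T_Z)\simeq H^3(P,\Q),\qquad H^0(J,j_*\T_Z)=H^2(J,j_*\T_Z)=0.
$$
\end{proposition}

\begin{proof}
Since $H^*(C,\Q)^-=H^1(P,\Q)$, the K\"unneth formula gives
$$
H^*(Z,\Q)^-=\big((H^*(C,\Q)^-)^{\otimes3}\big)^{S_3}=\bigwedge^3H^1(P,\Q),
$$
concentrated in degree three. The statements on cohomology follow from Lemma \ref{fibration}(a).

The anti-invariant 1-forms on $C$ are identified with $H^0(E,M)$. So the generator of $H^{3,0}(Z)^-$ is locally $\det(s_a(z_b))\,dz_1dz_2dz_3/w$. Here $s_1,s_2,s_3$ is a basis of $H^0(E,M)$, and $w^2$ is an equation of the branch divisor. Passing to symmetric coordinates divides the determinant by the Vandermonde determinant. Thus the divisor of this form is the pullback of the degeneracy divisor of the evaluation map
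$$
H^0(E,M)\to M|_{\mathfrak d},\qquad \mathfrak d\in\Sym^3E.
$$
That divisor is defined by the theta function of $M(-\mathfrak d)$, so it is the fiber $|M|$ with multiplicity one. Hence $\omega_Z\simeq g^*\sO_J(m)$.
\end{proof}

\section{Lines Meeting the Igusa Quartic and the Main Result}

Let $\Pi=\{t\in\C^6\mid\sum t_i=0\}$, and let $e_k$ be the elementary symmetric functions of $t$. Put
$$
F_t=\prod_{i=1}^6(u-t_iv),\qquad A_t=u^3+\tfrac12e_2uv^2-\tfrac12e_3v^3.
$$
Then
$$
A_t^2-F_t=v^4R_t,\qquad R_t=\gamma u^2+\delta uv+\varepsilon v^2,
$$
where
$$
\gamma=\tfrac14e_2^2-e_4,\qquad\delta=e_5-\tfrac12e_2e_3,\qquad\varepsilon=\tfrac14e_3^2-e_6.
$$
The irreducible hypersurface $I=\{\gamma=0\}$ of $\P(\Pi)=\P^4$ is the Igusa quartic.

If $t_1+t_2+t_3=0$, then $F_t$ is a product $F'F''$ of two monic cubics without $u^2v$ term. In that case $A_t=(F'+F'')/2$, so $R_t$ is a square. The discriminant $\delta^2-4\gamma\varepsilon$ is a nonzero form of degree ten. Hence it is a constant multiple of the product of the ten linear forms $t_1+t_a+t_b$, $1<a<b$.

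Let $S_t$ be the Weierstrass surface over $\P^1_{u:v}$ with equation
$$
y^2=x(x^2+2vA_tx+v^2F_t).
$$
It is a double cover of the Hirzebruch surface $\F_4$. Its discriminant is a constant multiple of $v^{10}F_t^2R_t$, and for general $t$ the singular fibers are $I_4^*+6I_2+2I_1$.

\begin{lemma}\label{duval}
If $R_t\neq0$, then $S_t$ is a K3 surface with at most rational double points.
\end{lemma}

\begin{proof}
We must show that the Weierstrass equation is minimal. At a non-minimal point, the differences of the three roots of the cubic in $x$ vanish to order at least two. One root is zero. So $vA_t$ vanishes to order at least two there, and $v^6R_t$ to order at least four. The first condition fails at $v=0$, and the second fails at every other point.
\end{proof}

A \emph{pointed line} is a pair $(\ell,q)$, where $\ell\subset\P(\Pi)$ is a line and $q\in\ell\cap I$. Pointed lines form an irreducible variety of dimension six. We only consider general ones. In particular the restriction to $\ell$ of
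\begin{equation}\label{general}
\gamma\cdot(\delta^2-4\gamma\varepsilon)\cdot\prod_{a<b}(t_a-t_b)
\end{equation}
has only simple zeros. Choose a linear parametrization $t=t(s_0,s_1)$ of $\ell$. Let $c(s_0,s_1)$ be a cubic form vanishing at the three points of $\ell\cap I$ other than $q$.

We regard $s_0,s_1,u,v$ as homogeneous coordinates on $\F_1$, of classes $f,f,e+f,e$, where $f$ is a fiber and $e$ is the negative section. Let $W\to\F_1$ be the $\P^1$-bundle with fiber coordinates $x_0,x_1$ of classes $\zeta$ and $\zeta+4e+3f$. It is a smooth projective toric threefold with $-K_W=2\zeta+6e+6f$.

\begin{definition}
The threefold $X=X(\ell,q)$ is the double cover of $W$ given by
\begin{equation}\label{X}
y^2=c(s)\,x_0x_1\big(x_1^2+2vA_{t(s)}x_0x_1+v^2F_{t(s)}x_0^2\big).
\end{equation}
\end{definition}

Placing $q$ at infinity gives the affine equation (\ref{affine}). The branch divisor is reduced, of class $4\zeta+12e+12f=-2K_W$. Hence $X$ is normal with trivial dualizing sheaf, and
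$$
H^i(X,\sO_X)=H^i(W,\sO_W)\oplus H^i(W,\omega_W)=0\quad\textrm{for } i=1,2.
$$
Its singularities are canonical by Theorem \ref{minimal}(a), whose proof uses nothing from the rest of this section. So $X$ is a Calabi-Yau threefold.

\begin{theorem}\label{main}
Over a dense Zariski open subset $U$ of the Siegel modular variety $\sA$, there is a family $\sX\to U$ of Calabi-Yau threefolds $X_\tau=X(\ell_\tau,q_\tau)$ such that the spaces $IH^3(X_\tau,\Q)$ form a PVHS isomorphic to the canonical PVHS $\V$. The threefold $X(\ell,q)$ of a general pointed line is a member of this family.
\end{theorem}

To relate $X$ to $Z$ we recall three facts on six ordered lines in a plane. Let $D_{ijk}$ be the $3\times3$ minors of their coefficient matrix.

\begin{itemize}
\item[(F1)] The ten products $D_{ijk}D_{i'j'k'}$ of complementary minors span a space of dimension five. This space is also spanned by six invariants $t_1,\dots,t_6$ with sum zero, and the ten products are the forms $\pm\frac13(t_1+t_a+t_b)$. Reordering the lines permutes the $t_a$ up to a common sign. One has $\gamma(t)=0$ if and only if the six dual points lie on a conic. This goes back to Coble; see \cite{DO} and \cite{CMS} \S2.

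\item[(F2)] The double plane branched along six general lines with invariants $t$ is birational to $S_t$. This is the alternate fibration of \cite{CMS} \S3. There $F_t$ is called the Satake sextic, and $A_t$, $R_t$ are written $\mathcal B$, $4\mathcal A$. The sign of the coefficient of $x^2$ is immaterial over $\C$.

\item[(F3)] The anti-invariant cohomology of the double plane has signature $(2,4)$, and the periods fill an open subset of the corresponding period domain \cite{MSY}. Hence, for very general lines, this cohomology is the transcendental part, and its only Hodge isometries are $\pm1$.
\end{itemize}

\begin{lemma}\label{line}
Let $\tau$ be general, and order the points of $B$. The map $J\to\P(\Pi)$ given by the invariants of the fibers of $g$ identifies $J/\iota$ with a line $\ell_\tau$. It sends the four fixed points of $\iota$ to the four points of $\ell_\tau\cap I$. If $q_\tau$ is the image of $m$, then $(\ell_\tau,q_\tau)$ is a general pointed line.
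\end{lemma}

\begin{proof}
The minor $D_{ijk}$ is the determinant of $H^0(E,L)\to L|_{p_i+p_j+p_k}$. As a function of $L\in J$ it has a single simple zero, at $p_i+p_j+p_k$. The zeros of two complementary minors are exchanged by $\iota$, because $\sO(B)\simeq M^2$. Thus the ten products are sections of one line bundle, and their divisors are distinct members of the pencil $|2m|$. This proves the first assertion.

The six points on $E\subset|L|^*$ lie on a conic exactly when $L^2\simeq\sO(B)$. By (F1) this gives the second assertion.

The line determines $J\simeq E$ as its double cover branched along $\ell_\tau\cap I$. The points $p_i+p_j+p_k$ of $J$ lie over the ten hyperplanes. So the line determines the differences $p_i-p_j$, and then $\tau$, up to finitely many choices. Triples and pointed lines both depend on six parameters, and the last assertion follows.
\end{proof}

The orderings of $B$ form an $S_6$-cover of $U$. By (F1) the cones over the lines $\ell_\tau$ form an equivariant vector bundle of rank two on it. We descend this bundle to $U$ and choose a basis. The equation (\ref{X}) is symmetric in the $t_a$, so it defines a family $\sX\to U$. We are still free to multiply $c$ by a unit on $U$.

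Let $f:Y\to J$ be the normalization of $X\times_\ell J$. Then $\iota$ acts on $Y$, it commutes with the covering involution, and $X=Y/\iota$. On $J$ the form $c$ has double zeros, so it is locally a square. Dividing $y$ by a square root of $c$, we see that the fibers of $f$ are the surfaces $S_t$, $t\in\ell$. By (\ref{general}) we have $R_t\neq0$ on all of $\ell$. So Lemmas \ref{duval} and \ref{fibration} apply to $f$. We put
$$
\T_Y=(j^*R^2f_*\Q)^-.
$$
The general $S_t$ has singularities $D_8+6A_1$, so $\T_Y$ has rank $22-14-2=6$.

The fibers of $X\to\ell$ over the zeros of $c$ have multiplicity two. Hence the only ramification divisor of $Y\to X$ is the fiber over $m$. Since $\omega_X$ is trivial, we obtain
\begin{equation}\label{hodgeY}
f_*\omega_{Y/J}\simeq\sO_J(m).
\end{equation}

By (F2), the general fibers of $f$ and $g$ are birational. This alone does not compare the cohomology of $Y$ and $Z$, because the two fibrations might differ by a twist. The next proposition rules this out. Let $\sJ^\circ\to U$ be the family of the curves $J^\circ$. We may assume that it is a topological fiber bundle, and that $\T_Y$ and $\T_Z$ are defined on all of $\sJ^\circ$.

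\begin{proposition}\label{twist}
For a suitable choice of $c$, the PVHS $\T_Y$ and $\T_Z$ over $\sJ^\circ$ are isomorphic.
\end{proposition}

\begin{proof}
Six general points of a plane lie on a smooth cubic, so $\sJ^\circ$ dominates the moduli space of six lines. Trivialize both local systems over a small ball in $\sJ^\circ$. By (F2) and (F3), at a very general point of the ball both fibers are the transcendental cohomology of one K3 surface. So there is a Hodge isometry between them. There are only countably many rational isometries, and each respects the Hodge structures over a closed analytic subset. By Baire's theorem, one of them does so over the whole ball. It is unique up to sign by (F3). We obtain a Hodge isometry
$$
\phi:\T_Y\stackrel{\simeq}{\longrightarrow}\T_Z\otimes\chi,
$$
where $\chi$ is a rank one local system on $\sJ^\circ$ with monodromy in $\{\pm1\}$.

\medskip
\noindent Claim: The restriction of $\chi$ to each curve $J^\circ$ is trivial.

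\medskip
\noindent Proof of Claim: Let $\alpha$ and $\beta$ be generators of $f_*\omega_{Y/J}$ and $g_*\omega_{Z/J}$ near a point of $J\setminus J^\circ$. Write $\phi(\alpha)=h\beta$. Then $h$ is a two-valued holomorphic function on the punctured disc, with monodromy $\chi$. Its absolute value is the ratio of the Hodge norms of $\alpha$ and $\beta$. By Lemma \ref{fibration}(b), $h^2$ extends to a unit on the disc. Hence $h$ is single-valued and extends to a unit.

It follows that $\chi$ extends to $J$, and that $\phi$ induces an isomorphism
$$
f_*\omega_{Y/J}\simeq g_*\omega_{Z/J}\otimes\chi.
$$
By (\ref{hodgeY}) and Proposition \ref{Z}, the line bundle $\sO_J\otimes\chi$ is trivial. As $J$ is compact and $\chi$ has finite order, $\chi$ is trivial. This proves the claim.

\medskip
So $\chi$ is the pullback of a quadratic character of $\pi_1(U)$. After shrinking $U$, this character is defined by the square root of a unit. Multiplying $c$ by that unit twists $\T_Y$ by $\chi$, and the proposition follows.
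\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion is contained in Lemma \ref{line}. Lemma \ref{fibration}(a), Proposition \ref{twist} and Proposition \ref{Z} give isomorphisms
\begin{equation}\label{chain}
IH^3(Y,\Q)^-=H^1(J,j_*\T_Y)\simeq H^1(J,j_*\T_Z)\simeq H^3(P,\Q).
\end{equation}
After shrinking $U$, they are isomorphisms of variations of Hodge structures. Since $IH^3(X,\Q)^+=H^3(W,\Q)=0$ and $X=Y/\iota$, we have
$$
IH^3(X,\Q)=H^1(J,j_*\T_Y)^\iota.
$$
Thus $IH^3(X,\Q)$ is a Hodge substructure of $H^3(P,\Q)$. It contains $H^{3,0}(P)$, because $X$ has a holomorphic 3-form.

\medskip
\noindent Claim: $\iota$ does not act trivially on $H^1(J,j_*\T_Y)$.

\medskip
\noindent Proof of Claim: Let $\rho$ be the local monodromy of $H^2(S_t,\Q)^-$ around a general point of the hypersurface $\gamma=0$ in $\Pi$. This hypersurface is irreducible, so $\rho$ is well defined up to conjugacy. Near $q$ the fibration $X\to\ell$ is the family $S_t$, and its local monodromy on the anti-invariant cohomology is $\rho$. Near each zero of $c$ it is the ramified quadratic twist of the family $S_t$, and the local monodromy is conjugate to $-\rho$.

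By (\ref{general}), no fixed point of $\iota$ is of the form $p_i+p_j+p_k$. So $\T_Y\simeq\T_Z$ is unramified at the four fixed points, and $\iota$ acts on the stalks of $j_*\T_Y$ by the four local monodromies just found. By Proposition \ref{Z}, the sheaf $j_*\T_Y$ has cohomology only in degree one. The Lefschetz fixed point formula gives
$$
-\tr\big(\iota\mid H^1(J,j_*\T_Y)\big)=\tr(\rho)-3\,\tr(\rho).
$$
Since $\rho$ is an involution of a six dimensional space, the trace of $\iota$ is at most 12. But $H^1(J,j_*\T_Y)$ has dimension 20. This proves the claim.

\medskip
So $IH^3(X,\Q)$ is a proper Hodge substructure of $H^3(P,\Q)$ containing $H^{3,0}(P)$. For very general $\tau$, the decomposition (\ref{lefschetz}) shows that it equals $H^3_{\rm prim}(P,\Q)$. Two local subsystems which agree at one point agree on all of $U$. Finally $\V$ is absolutely irreducible, so the two polarizations agree up to a constant factor.
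\end{proof}

\begin{remark}
Since $-1\in\Gamma$, the family $\sP$ is unique only up to quadratic twist. Any such twist can be matched by changing $c$. In particular, pulling back to $\Gamma_0\backslash D$ for a torsion free subgroup $\Gamma_0\subset\Gamma$ of finite index, one realizes precisely the locally homogeneous PVHS of \cite{G} and \cite{SZ} over a dense open subset.
\end{remark}

Combining Theorem \ref{main} with \cite{SZ}, Theorems 2.2 and 3.3, we obtain the following.

\begin{corollary}
For the family $\sX\to U$, the Higgs field induces an isomorphism $T_U\simeq{\rm Hom}(H^{3,0},H^{2,1})$. At each point of $U$, the first characteristic subvariety is a Veronese surface in $\P^5$, and the second is its secant cubic. The Yukawa coupling is the determinant of a symmetric $3\times3$ matrix.
\end{corollary}

\section{The Minimal Model}

\begin{theorem}\label{minimal}
Let $X=X(\ell,q)$ for a general pointed line.
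\begin{itemize}
\item[(a)] There is a projective crepant birational morphism $\hat X\to X$ such that the singular locus of $\hat X$ consists of three ordinary double points.
\item[(b)] The smooth locus of $\hat X$ is simply connected.
\item[(c)] Let $X'$ be a small analytic resolution of $\hat X$. It is a simply connected Moishezon manifold with trivial canonical bundle, and
$$
H^3(X',\Q)\simeq H^3_{\rm prim}(P,\Q)\oplus H^1(E,\Q)(-1).
$$
\item[(d)] If $(\ell,q)$ is very general, then $\hat X$ is $\Q$-factorial, and no smooth projective Calabi-Yau threefold is birational to $X$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a)]
We use the usual procedure for double covers (cf. \cite{CS}). Blow up a smooth curve along which the branch divisor has generic multiplicity two or three. As new branch divisor take the total transform minus twice the exceptional divisor. The new double cover is crepant over the old one. We keep the same names for strict transforms.

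Put $x=x_1/x_0$. The branch divisor consists of the three fibers $\Phi_1,\Phi_2,\Phi_3$ over the zeros of $c$, and of
$$
\Delta_\infty=\{x_0=0\},\quad\Delta_0=\{x=0\},\quad\Delta_1=\{(x+vA)^2=v^6R\}.
$$
The surface $\Delta_\infty$ is disjoint from $\Delta_0$ and $\Delta_1$.

\medskip
\emph{Step 1.} Near $v=0$ we set $u=1$ and $\xi=x+vA$. Then $A$ is a unit, and the branch divisor has equation $c\,(\xi-vA)(\xi^2-v^6R)$. We blow up three triple curves in turn, with charts $\xi=v\xi_1$, $\xi_1=v\xi_2$ and $\xi_2=v\xi_3$. Each center is a section over $\ell$. The equation becomes successively
$$
c\,v\,(\xi_1-A)(\xi_1^2-v^4R),\qquad c\,v\,(\xi_2^2-v^2R),\qquad c\,v\,(\xi_3^2-R),
$$
up to units near the new exceptional divisor. At the points of the exceptional divisors outside these charts, the branch divisor has normal crossings. The three exceptional divisors $G_1,G_2,G_3$ belong to the branch divisor and form a chain. The surface $\Delta_0$ meets $G_1$ transversally along a section. The surface $\Delta_1$ meets $G_3$ transversally along the curve
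$$
v=0,\qquad\xi_3^2=\gamma(t(s)).
$$
This curve is smooth and isomorphic to $J$.

\medskip
\emph{Step 2.} Consider the chart $v=1$. The discriminant of $R$ has simple zeros on $\ell$. So the curve $R=0$ is smooth there, and hence so is $\Delta_1$. The intersection $\Delta_0\cap\Delta_1$ consists of the six sections $x=0$, $u=t_a(s)$. It is transversal except at the fifteen points where two of the sections cross.

At such a point $A\neq0$. Otherwise $R=A^2-F$ would have a double root, contrary to (\ref{general}). So in suitable local coordinates the branch divisor is $z(z-ab)$, and the two sections are $z=a=0$ and $z=b=0$. Blowing up the first gives $z'(z'-b)$ in the chart $z=az'$, and a smooth surface in the other chart. We blow up the six sections in turn. This separates $\Delta_0$ from $\Delta_1$.

\medskip
\emph{Step 3.} At a zero of $c$, the $t_a$ are distinct and $\delta\neq0$, again by (\ref{general}). Hence the other components cut out a normal crossing curve on $\Phi_i$, except at the point $\xi_3=v=0$. So the branch divisor now has simple normal crossings outside these three points.

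At such a point, $\sigma=\gamma(t(s))$ is a local coordinate on $\ell$. The branch divisor has equation $\sigma vb$, where
$$
b=\sigma+\delta v+\varepsilon v^2-\xi_3^2,
$$
and $(\xi_3,v,b)$ are local coordinates. We blow up the double curve $\Delta_1\cap G_3=\{v=b=0\}$. In the chart $b=vb'$ the new branch divisor is $\sigma b'$, and
$$
\sigma=\xi_3^2+v\,(b'-\delta-\varepsilon v).
$$
Let $\delta_0\neq0$ be the value of $\delta$ at $\sigma=0$. The surface $\sigma=0$ has one singular point, at $\xi_3=v=0$, $b'=\delta_0$. It is an ordinary double point, and it does not lie on $b'=0$. The surfaces $\sigma=0$ and $b'=0$ meet transversally. In the chart $v=bv'$ the branch divisor is $\sigma v'$, with $\sigma=\xi_3^2+b(1-\delta v'-\varepsilon bv'^2)$, and it has normal crossings along $v'=0$.

\medskip
\emph{Step 4.} The branch divisor now has simple normal crossings, apart from one node on each $\Phi_i$ which lies on no other component. We blow up the remaining double curves one at a time. We arrive at a smooth projective threefold $\hat W$ with a branch divisor whose only singularities are three nodes. Its double cover is $\hat X$.
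\end{proof}

We note that $\Delta_1\cap G_3\simeq J$ is the only irrational center. Every other center is a section over $\ell$, or the intersection of some $\Phi_i$ with one of $\Delta_\infty,\Delta_0,\Delta_1,G_1,G_2,G_3$. The curve $\Phi_i\cap\Delta_1$ is rational because its equation is $(x+A)^2=\delta u+\varepsilon$.

\begin{proof}[Proof of (b), (c) and (d)]
Let $\tilde X$ be the blow-up of $\hat X$ at the nodes. It is smooth and projective, and it is the blow-up of $X'$ along three rational curves. So $\tilde X$ and $X'$ have the same $\pi_1$ and the same $H^3$.

The general fiber of $\tilde X\to\ell$ is a K3 surface. Every fiber has a component of multiplicity one: over a zero of $c$, take the exceptional divisor over $\Phi_i\cap\Delta_\infty$. By \cite{N}, Lemma 1.5, $\tilde X$ is simply connected. The smooth locus of $\hat X$ is the complement of three curves in $X'$, and (b) follows.

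The threefold $\tilde X$ is a double cover of the blow-up of $\hat W$ at three points. By the remark on the centers,
$$
H^3(\tilde X,\Q)^+=H^1(J,\Q)(-1)\simeq H^1(E,\Q)(-1).
$$
Let $X^\circ\subset X$ be the complement of the ramification divisor. It is also an open subset of $\tilde X$. Each component of $\tilde X\setminus X^\circ$ is fixed pointwise by the covering involution, or is a quadric, or is birationally ruled over a center with the involution acting along the rulings. In all cases its desingularization has no anti-invariant $H^1$. By \cite{D}, Corollaire 8.2.8, restriction identifies $H^3(\tilde X,\Q)^-$ with $W_3H^3(X^\circ,\Q)^-$. On the other hand $IH^3(X,\Q)$ is a direct summand of $H^3(\tilde X,\Q)^-$, and it maps onto $W_3H^3(X^\circ,\Q)$ by purity. Hence $H^3(\tilde X,\Q)^-\simeq IH^3(X,\Q)$, and (c) follows from Theorem \ref{main}.

For (d), consider an anti-invariant Weil divisor class on $\hat X$. By (F2) and (F3), the geometric generic fiber of $\hat X\to\ell$ has Picard number 16. Its Picard group is therefore spanned over $\Q$ by the zero section and the components of the fibers $I_4^*+6I_2$. All of these are invariant. So our class is supported in fibers of $\hat X\to\ell$.

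Every component of such a fiber is invariant. Indeed its image in $\hat W$ either lies in the branch divisor or meets it transversally somewhere. Thus the class is torsion. It follows that every Weil divisor class on $\hat X$ has a multiple pulled back from the smooth threefold $\hat W$, so $\hat X$ is $\Q$-factorial. Birational $\Q$-factorial terminal minimal threefolds have the same analytic singularities \cite{K}. Hence none of those birational to $\hat X$ is smooth.
\end{proof}

\section{The Global Torelli Theorem}

Choose a resolution of $\sX$, and shrink $U$ so that it is smooth over $U$. By Theorem \ref{main}, $\V$ is the smallest rational subvariation of the third cohomology of this family which contains $H^{3,0}$. Let $\Lambda_\tau\subset\V_\tau$ be the lattice of integral classes, polarized by the cup product. By the blow-up formula it does not depend on the resolution.

\begin{theorem}\label{torelli}
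The dense Zariski open subset $U\subset\sA$ can be chosen so that the following holds for all $\tau,\tau'\in U$. If the polarized integral Hodge structures $\Lambda_\tau$ and $\Lambda_{\tau'}$ are isomorphic, then $\tau=\tau'$, and in particular $X_\tau\simeq X_{\tau'}$.
\end{theorem}

Let $G=GSp(N_\Q)$, and let $r:G\to GL(V)$ be its 14-dimensional representation on a fiber of $\V$. Thanks to the following lemma, we do not need to compute the lattice $\Lambda_\tau$.

\begin{lemma}\label{maximal}
Let $\Lambda\subset V$ be a $\Gamma$-invariant lattice. Let $\Gamma'$ be the group of those $g\in G(\Q)$ with positive multiplier for which $r(g)\Lambda$ is a rational multiple of $\Lambda$. Then $\Gamma'=\Q^*\cdot\Gamma$.
\end{lemma}

\begin{proof}
Fix a prime $p$, and put $N_p=N\otimes\Z_p$. The image of $\Gamma'$ in $PGSp(6,\Q_p)$ is bounded, so it fixes a point of the Bruhat-Tits building (cf. \cite{T}). By strong approximation, $\Gamma$ is dense in $Sp(N_p)$. The latter group is the stabilizer of a vertex, and it fixes no other point. Hence $\Gamma'$ fixes this vertex.

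This means that each $g\in\Gamma'$ sends $N_p$ to a multiple of $N_p$ or of its dual lattice. For odd $p$ the two lattices coincide. For $p=2$ the second case is impossible, because the types $(1,1,2)$ and $(1,2,2)$ are not proportional. So $gN_p$ is a multiple of $N_p$ for every $p$, and $gN=aN$ for some $a\in\Q^*$. The multiplier of $a^{-1}g$ is a positive unit of $\Z$, whence $a^{-1}g\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
The preimage of $U$ in $D$ is connected. So the monodromy group of $\sP$, together with $-1$, generates $\Gamma$. Hence the lattices $\Lambda_\tau$ come from one $\Gamma$-invariant lattice $\Lambda\subset V$.

Suppose first that $\tau$ is very general. Let $h,h'\in D$ lie over $\tau,\tau'$, and view them as homomorphisms from the Deligne torus to $G_\R$. An isomorphism $\Lambda_\tau\simeq\Lambda_{\tau'}$ is an element $\psi\in GL(\Lambda)$ which conjugates $r\circ h$ to $r\circ h'$. The Mumford-Tate group of $r\circ h$ is $r(G)$, and that of $r\circ h'$ is contained in $r(G)$. So $\psi$ normalizes $r(G)$.

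Every $\Q$-automorphism of $PGSp(6)$ is induced by an element of $G(\Q)$. By Schur's lemma, $\psi=a\,r(g)$ with $a\in\Q^*$ and $g\in G(\Q)$. Then $ghg^{-1}=h'$. Since $h$ and $h'$ both lie in $D$, the multiplier of $g$ is positive. Lemma \ref{maximal} gives $g\in\Q^*\cdot\Gamma$, and therefore $\tau=\tau'$.

Now let $\Sigma\subset U\times U$ be the set of all pairs with isomorphic polarized integral Hodge structures. An isomorphism is an integral Hodge class of fixed norm in ${\rm Hom}(\Lambda_\tau,\Lambda_{\tau'})$. By \cite{CDK}, the locus of integral Hodge classes of bounded norm is algebraic and finite over the base. So $\Sigma$ is Zariski closed. By what we have just proved, no component of $\Sigma$ other than the diagonal dominates the first factor. We remove from $U$ the closures of the first projections of these finitely many components. The theorem holds on what remains.
\end{proof}

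\end{document}
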